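\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Compactness and the Banach-Tarski paradox]{Constraint satisfaction problems, compactness and the Banach-Tarski paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite relational structure $A$ is {\em compact} if a structure maps homomorphically to $A$ as soon as all its finite substructures do. We determine exactly when the compactness of $A$ implies the Banach-Tarski paradox in ZF. The criterion is the failure of a system of two-variable identities in the polymorphisms of $A$. The structures that satisfy these identities are all compact in a single model of ZF with dependent choice, in which every set can be linearly ordered and Lebesgue measure extends to an isometry-invariant finitely additive measure on all subsets of $3$-space. In particular, the ordering principle does not imply the Banach-Tarski paradox.
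\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Every forest has a proper $2$-colouring, and every forest has an orientation in which no vertex has two outgoing arcs. Both facts are proved by choosing a root in each component, and both have consequences in measure theory. Consider the $4$-regular forest drawn on the sphere by a free group of rotations with two generators. The colour classes of a $2$-colouring are not Lebesgue measurable, yet there is nothing absurd in assigning half of the area to each of them. An orientation does more damage. Each vertex emits at most one arc and receives at least three, and this imbalance rules out any rotation-invariant notion of area defined on all sets.

These two facts are instances of compactness. A finite relational structure $A$ is {\em compact} if every structure whose finite substructures admit homomorphisms to $A$ admits one itself. The colouring comes from the compactness of the complete graph $K_2$, and the orientation from that of the structure which encodes $2$-satisfiability. The ultrafilter axiom, by which every filter extends to an ultrafilter, makes all finite structures compact. Over the Zermelo-Fraenkel axioms ZF alone, the strength of the statement ``$A$ is compact'' depends on $A$, and the two ends of the scale are known.

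\begin{thm}[\cite{ktv,rtw,tardif}] \label{known}
Let $A$ be a finite relational structure.
\begin{enumerate}
\item The compactness of $A$ is equivalent to the ultrafilter axiom if $A$ has no cyclic polymorphism, and is strictly weaker otherwise.
\item The compactness of $A$ is a theorem of ZF if $A$ has width $1$. Otherwise it implies that some subset of $\R^3$ is not Lebesgue measurable.
\end{enumerate}
\end{thm}

\noindent
The first part is due to K\'atay, T\'oth and Vidny\'anszky~\cite{ktv}. Its criterion is the one which separates the NP-complete constraint satisfaction problems from the polynomial ones in the theorem of Bulatov~\cite{bulatov} and Zhuk~\cite{zhuk}. In the second part, the proof in ZF is due to Rorabaugh, Tardif and Wehlau~\cite{rtw}, and the non-measurable set to Tardif~\cite{tardif}. Li, Shah, Snodgrass, Thornton and Zhou~\cite{lsstz} showed, without large cardinals, that width $1$ characterises provability in ZF, and they separated several of the intermediate principles.

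Tardif's argument takes place in the setting of the Banach-Tarski paradox~\cite{bt}, the statement that a ball can be cut into finitely many pieces which reassemble, by isometries, into two balls of the same size. What the argument refutes, however, is the additivity of one particular set function, the Lebesgue outer measure. It leaves open whether the paradox itself follows, or whether some other notion of volume could survive. We answer this question for every finite structure.

Write $x[i \mapsto y]$ for the tuple with $y$ in position $i$ and $x$ in all other positions. A {\em mirror pair of order $n$} for $A$ is a pair $u, v$ of polymorphisms of $A$ of arity $n+1$, with positions numbered $0, 1, \ldots, n$, such that
\begin{equation} \label{mirror}
u(x[i \mapsto y]) = v(y[i \mapsto x])
\end{equation}
for all elements $x, y$ of $A$ and all $i \in \{1, \ldots, n\}$. There is no condition for $i = 0$. We call $A$ {\em mirrored} if it has mirror pairs of all orders.

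\begin{thm}[ZF] \label{paradox}
If a finite relational structure is compact but not mirrored, then the Banach-Tarski paradox holds.
\end{thm}

\noindent
Our main result is a strong converse. We write DC for the principle of dependent choice.

\begin{thm} \label{model}
If ZF is consistent, then so is ZF $+$ DC together with the following statements.
\begin{enumerate}
\item Every mirrored finite relational structure is compact.
\item Every set admits an injection into $\theta \times \R$ for some ordinal $\theta$. In particular, every set can be linearly ordered.
\item Lebesgue measure extends to a finitely additive measure which is defined on all subsets of $\R^3$ and is invariant under all isometries.
\end{enumerate}
If ZFC is consistent with a measurable cardinal, then the measure in {\rm (3)} can be required to be countably additive.
\end{thm}

\noindent
Statement (3) excludes the paradox. Thus the compactness axioms fall into four levels. Since being mirrored is a statement about all integers $n$, we assume for the unprovability assertions below that ZF has a model whose integers are standard.

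\begin{cor} \label{levels}
The compactness of a finite relational structure $A$ implies the Banach-Tarski paradox in ZF if and only if $A$ is not mirrored. Exactly one of the following holds.
\begin{enumerate}
\item $A$ has width $1$, and its compactness is a theorem of ZF.
\item $A$ is mirrored but does not have width $1$. Its compactness implies the existence of a non-measurable set, but not the Banach-Tarski paradox.
\item $A$ has a cyclic polymorphism but is not mirrored. Its compactness implies the Banach-Tarski paradox, but not the ultrafilter axiom.
\item $A$ has no cyclic polymorphism, and its compactness is equivalent to the ultrafilter axiom.
\end{enumerate}
\end{cor}

\noindent
For instance, Horn satisfiability is at the first level, $2$-colouring and linear equations over finite fields are at the second, $2$-satisfiability is at the third, and $3$-colouring is at the fourth.

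Theorem~\ref{model} also bears on the older question of how much choice the paradox requires. Pawlikowski~\cite{pawlikowski} derived the paradox from the Hahn-Banach theorem, and Pruss~\cite{pruss} derived it from the principle that every partial order has a linear extension. Theorem~\ref{model} shows that the ordering principle, which asks only for some linear order on each set, does not suffice, even with DC. To our knowledge this was not known even for the weaker axiom of choice for pairs. Pincus~\cite{pincus} proved that the ordering principle and DC together do not imply the full axiom of choice; see~\cite{hs} for a modern proof.

Our model is a symmetric extension by random reals. It has two ancestors. One is Solovay's model with a translation-invariant measure on all sets of reals, presented by Sacks~\cite{sacks}, where a set is measured by the probability that a new random point falls in it. The other is the method of~\cite{ktv}, where compactness in a symmetric model is obtained by finding homomorphisms fixed by a group. There the group is abelian, whereas ours has to contain free groups, in order to imitate the isometries of space. We therefore make the required choices at random, according to invariant laws. The mirror identities turn out to be exactly what is needed for this.

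Section~\ref{terminology} gives definitions and examples, and Theorem~\ref{paradox} is proved in Section~\ref{decompositions}. Section~\ref{subdirect} contains the finite algebra behind Theorem~\ref{model}. The model is built in Section~\ref{extension}, and its compactness and measure properties are verified in Section~\ref{verification}. We end with two open problems.

\section{Terminology} \label{terminology}

A {\em relational structure} $A$ consists of a nonempty universe $V(A)$ and a finite list of relations on $V(A)$, whose arities form the {\em type} of $A$. A {\em homomorphism} between structures of the same type is a map between their universes that sends each relation into the corresponding one. For a finite set $I$, the {\em power} $A^I$ has universe $V(A)^I$ and relations defined coordinatewise. A {\em polymorphism} of $A$ is a homomorphism $f : A^I \rightarrow A$, and the elements of $I$ are its {\em positions}. It is {\em idempotent} if $f(x, \ldots, x) = x$, {\em cyclic} if it has arity at least $2$ and is unchanged by a cyclic shift of its arguments, and {\em totally symmetric} if its value depends only on the set of its arguments. The structure $A$ has {\em width $1$} if it has totally symmetric polymorphisms of all arities.

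Structures of width $1$ are mirrored, since we can take $u = v$ totally symmetric in \eqref{mirror}. So are the structures with a Mal'tsev polymorphism, that is, a polymorphism $f$ satisfying $f(y,x,x) = f(x,x,y) = y$. Indeed, put $u_1(x_0,x_1) = x_1$ and
$$u_{n+1}(x_0, \ldots, x_{n+1}) = f(u_n(x_0, \ldots, x_n), x_0, x_{n+1}).$$
Then $u_n(x[i \mapsto y]) = y$ for $1 \leq i \leq n$, so $u_n$ forms a mirror pair with the projection on position $0$. This covers $K_2$, the directed cycles, and linear equations over finite fields.

The structure $(\{0,1\}; \leq, \neq)$ of $2$-satisfiability has no mirror pair of order $3$. Its polymorphisms are monotone and commute with complementation, so each of them takes the value $1$ on at most one of the tuples $0[i \mapsto 1]$. Given $u$ and $v$, there is therefore some $i \in \{1,2,3\}$ with $u(0[i \mapsto 1]) = 0$ and $v(1[i \mapsto 0]) = 1$. A rather different example is the structure on $\{-1,0,1\}$ with the relations $x + y + z \geq 1$ and $x + y + z \leq -1$, whose constraint satisfaction problem is solved by linear programming (see~\cite{kotyz}). For $i = 1,2,3$, the values $u(1[i \mapsto -1])$ have a positive sum and the values $v((-1)[i \mapsto 1])$ have a negative sum, so again there is no mirror pair of order $3$.

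A finite structure is a {\em core} if all its endomorphisms are automorphisms. Every finite structure $A$ admits homomorphisms to and from some core $A'$. Composition with these homomorphisms shows that $A$ is compact if and only if $A'$ is, and that $A$ is mirrored if and only if $A'$ is. If $u,v$ is a mirror pair of a core, then $u(x, \ldots, x) = v(x, \ldots, x)$ by \eqref{mirror}, and this common value defines an automorphism. Composing with its inverse, we see that a mirrored core has idempotent mirror pairs of all orders.

\section{Paradoxical decompositions} \label{decompositions}

In this section we work in ZF. Let $O_r$ be the closed ball of radius $r$ about the origin of $\R^3$. For bounded sets $Y$ and $Z$, write $[Y] \leq [Z]$ if $Y$ can be cut into finitely many pieces that isometries move to disjoint subsets of $Z$. Expressions such as $[Y] + [Z]$ and $m[Y]$ stand for unions of disjoint translates. The relation $\leq$ is transitive and compatible with sums. By Banach's version of the Schr\"oder-Bernstein theorem, which needs no choice, the Banach-Tarski paradox is equivalent to $2[O_1] \leq [O_1]$ (see~\cite{tw}).

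\begin{lem} \label{scaling}
If there is an integer $c \geq 1$ such that $m[O_1] \leq c[O_1]$ for all $m$, then the Banach-Tarski paradox holds.
\end{lem}

\begin{proof}
Let $r = 1/(2c)$. Then $O_1$ contains $c$ disjoint translates of $O_r$, and two unit balls can be covered by some number $m$ of translates of $O_r$. The hypothesis is invariant under scaling, so $2[O_1] \leq m[O_r] \leq c[O_r] \leq [O_1]$.
\end{proof}

Given $m \geq 2$, fix rotations $s_1, \ldots, s_m$ that freely generate a group $\mathcal{G}$. Such rotations can be written down explicitly~\cite{tw}. Put $\Sigma = \{s_1^{\pm 1}, \ldots, s_m^{\pm 1}\}$. Let $F$ be the countable set of points of the unit sphere that are fixed by a nonidentity element of $\mathcal{G}$, and let $X$ be the rest of the sphere. Joining $p$ to $sp$ for all $p \in X$ and $s \in \Sigma$ turns each orbit in $X$ into a $2m$-regular tree. As in~\cite{tardif}, we apply compactness to a structure laid out over a forest of orbits. Other local rules whose solutions force a paradox have been studied by Simon and Tomkowicz~\cite{st}.

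\begin{lem} \label{family}
If $A$ is compact, then there is a family $(f_p)_{p \in X}$ of polymorphisms $f_p : A^{\Sigma} \rightarrow A$ such that
\begin{equation} \label{edge}
f_p(x[s \mapsto y]) = f_{sp}(y[s^{-1} \mapsto x])
\end{equation}
for all $p \in X$, $s \in \Sigma$ and $x,y \in V(A)$.
\end{lem}

\begin{proof}
Take a copy $\{p\} \times A^{\Sigma}$ of $A^{\Sigma}$ for each $p \in X$. Let $B$ be the quotient of their disjoint union obtained by identifying $(p, x[s \mapsto y])$ with $(sp, y[s^{-1} \mapsto x])$ for all $p, s, x, y$. The homomorphisms from $B$ to $A$ correspond to the required families. Now $B$ is the disjoint union of its parts over the orbits, and a finite substructure meets only finitely many of these parts. By compactness, it is enough to satisfy \eqref{edge} on a single orbit.

Pick a point $p_0$ of the orbit, and direct all edges of its tree towards the end determined by the ray $p_0, s_1p_0, s_1^2p_0, \ldots$. Each vertex $p$ has a unique outneighbour $d(p)p$, with $d(p) \in \Sigma$. Let $f_p$ be the projection on position $d(p)$. Both sides of \eqref{edge} equal $y$ if the edge is directed from $p$ to $sp$, and both equal $x$ otherwise.
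\end{proof}

\begin{proof}[Proof of Theorem~\ref{paradox}]
Suppose that $A$ is compact and has no mirror pair of order $n$. Let $k$ be $n$ times the number of binary operations on $V(A)$. Fix $m \geq 2$, take the family given by Lemma~\ref{family}, and put $g_{p,s}(x,y) = f_p(x[s \mapsto y])$. Call $s$ {\em rare} at $p$ if fewer than $n$ elements $t \in \Sigma$ satisfy $g_{p,t} = g_{p,s}$. Let $Y_s$ be the set of points of $X$ at which $s$ is rare. Each point lies in at most $k$ of the sets $Y_s$.

Suppose that $p \in X \setminus Y_s$ and $sp \notin Y_{s^{-1}}$. Select $n$ positions $t$ of $f_p$ with $g_{p,t} = g_{p,s}$, fill them with the variables $x_1, \ldots, x_n$, and fill all other positions with $x_0$. This defines a polymorphism $u$ with $u(x[i \mapsto y]) = g_{p,s}(x,y)$ for $1 \leq i \leq n$. In the same way $f_{sp}$ yields a polymorphism $v$ with $v(y[i \mapsto x]) = g_{sp,s^{-1}}(y,x)$. By \eqref{edge}, $u$ and $v$ form a mirror pair of order $n$, a contradiction. Therefore
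$$X = Y_s \cup s^{-1} Y_{s^{-1}} \quad \mbox{for all } s \in \Sigma.$$

For a subset $Y$ of the sphere, let $Y^* = \{\lambda p : p \in Y,\ 0 < \lambda \leq 1\}$. Among the rotations about an axis that avoids $F$, only countably many send a point of $F$ into $F$. Hence some rotation $\rho$ satisfies $F \cap \rho F = \emptyset$. Then $O_1$ is covered by $X^*$, $\rho X^*$ and a translate of $X^*$ containing the origin. Consequently
$$m[O_1] \leq 3m[X^*] \leq 3 \sum_{i=1}^m \left( [Y_{s_i}^*] + [Y_{s_i^{-1}}^*] \right) \leq 3k[O_1].$$
For the last inequality, order $\Sigma$, and send a point of $Y_s^*$ to the $j$-th of $k$ copies of $O_1$ if $Y_s^*$ is the $j$-th of these sets to contain it. Since $k$ does not depend on $m$, Lemma~\ref{scaling} applies.
\end{proof}

\section{Subdirect powers} \label{subdirect}

Throughout this section $A$ is a mirrored core, and {\em operation} means idempotent polymorphism of $A$. A {\em subuniverse} is a nonempty set closed under all operations, and a {\em congruence} is an equivalence relation preserved by them. The operations act on the subuniverses of $V(A)$, on their quotients by congruences, and coordinatewise on the powers of these. In each case they remain idempotent and the identities \eqref{mirror} remain valid.

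Let $E$ be the quotient of a subuniverse of $V(A)$ by a maximal proper congruence. Then $|E| \geq 2$, and $E$ is {\em simple}: its only congruences are equality and $E^2$. A subuniverse of $E^n$ is {\em subdirect} if each coordinate projection maps it onto $E$. We call a subuniverse $T$ of $E$ {\em unavoidable} if for every $n$, every subdirect subuniverse of $E^n$ meets $T^n$. If $R$ is a subuniverse of a product $P \times E$ that projects onto $P$, its {\em fibres} are the sets $R_p = \{e : (p,e) \in R\}$, $p \in P$. They are subuniverses of $E$, by idempotence. A fibre is {\em full} if it equals $E$. The fibres of a subuniverse of $E^n$ are taken over its projection on the first $n-1$ coordinates.

\begin{lem} \label{alternative}
Either $E$ has an unavoidable proper subuniverse, or for every $n \geq 1$ and every subdirect subuniverse $R$ of $E^n$, all fibres of $R$ have the same size.
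\end{lem}

\noindent
This alternative is modelled on the absorption theorem of Barto and Kozik~\cite{bk} and on Zhuk's theory of strong subalgebras~\cite{zhukstrong}, and the passage from linked relations to full fibres in Lemma~\ref{full} is borrowed from that theory. The mirror identities enter in Lemma~\ref{robust}.

For the rest of the section, assume that $E$ has no unavoidable proper subuniverse. Call a position $i$ of an operation $f$ {\em heavy} if there are $a \in E$ and a proper subuniverse $T$ of $E$ such that $f$ takes a value in $T$ on every tuple over $E$ with $a$ in position $i$. The other positions are {\em light}. Let $P$ be a subuniverse of a power of $E$. A subuniverse $C$ of $P$ is {\em robust in $P$} if every operation takes a value in $C$ whenever one light position holds an element of $P$ and all other positions hold elements of $C$.

\begin{lem} \label{robust}
The only subuniverse robust in $E$ is $E$.
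\end{lem}

\begin{proof}
For each proper subuniverse $T$ of $E$, fix a subdirect subuniverse $R(T)$ of some power $E^{n(T)}$ that misses $T^{n(T)}$. An operation $f$ cannot have $n(T)$ heavy positions with the same witness $(a,T)$. Otherwise we could put in the $j$-th of them an element of $R(T)$ whose $j$-th coordinate is $a$, and fill the other positions with arbitrary elements of $R(T)$. The value of $f$ would then lie in $R(T) \cap T^{n(T)}$. There are finitely many witnesses, so some integer $k$ bounds the number of heavy positions of all operations.

Let $C$ and $C'$ be robust in $E$, with $x \in C$ and $y \in C'$. In an idempotent mirror pair $u,v$ of order $2k+1$, some position $i \geq 1$ is light for both $u$ and $v$. The element $u(x[i \mapsto y]) = v(y[i \mapsto x])$ then lies in $C \cap C'$. Thus $C \cap C'$ is nonempty, and it is robust. It follows that $E$ has a least robust subuniverse $C_0$.

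We show by induction on $n$ that every subdirect subuniverse $R$ of $E^n$ meets $C_0^n$. This is clear for $n = 1$. For $n > 1$, the set
$$C = \{ r_n : r \in R \mbox{ and } r_1, \ldots, r_{n-1} \in C_0 \}$$
is nonempty by induction, and it is a subuniverse. To see that it is robust, take arguments in $C$ and one argument in $E$, the latter in a light position. Lift the former to tuples of $R$ that witness their membership in $C$, and the latter to any tuple of $R$ having it as last coordinate. Applying the operation gives a tuple of $R$ whose first $n-1$ coordinates are in $C_0$, because $C_0$ is robust. So its last coordinate is in $C$. Hence $C$ is robust, $C_0 \subseteq C$, and $R$ meets $C_0^n$. Thus $C_0$ is unavoidable, and $C_0 = E$.
\end{proof}

\begin{lem} \label{full}
Let $P$ be a subuniverse of a finite power of $E$, and let $R$ be a subuniverse of $P \times E$ that projects onto both factors. If some fibre of $R$ has at least two elements, then $\{ p \in P : R_p = E\}$ is nonempty and robust in $P$.
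\end{lem}

\begin{proof}
Suppose first that the set $C = \{ p : R_p = E\}$ is nonempty. It is a subuniverse by idempotence. Let $p = f(p_1, \ldots, p_\ell)$, where $p_j \in C$ for all $j$ except one light position $i$, and pick $a \in R_{p_i}$. The subuniverse $R_p$ contains the value of $f$ on every tuple over $E$ with $a$ in position $i$. Since $i$ is light, $R_p = E$. So $C$ is robust. Applying this with $P = E$ and using Lemma~\ref{robust}, we obtain the following.
\begin{itemize}
\item[$(*)$] A subdirect subuniverse of $E^2$ with a full fibre is equal to $E^2$.
\end{itemize}

It remains to find a full fibre of $R$. We first treat the case where any two elements of $E$ lie in a common fibre. If no fibre is full, let $\{a_1, \ldots, a_t\}$ be a smallest set that is not contained in a fibre. Then $t \geq 3$, and
$$Q = \{ (x,y) : \{x, y, a_3, \ldots, a_t\} \mbox{ is contained in a fibre of } R \}$$
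is a subuniverse of $E^2$. By the minimality of $t$, it contains all pairs $(x,x)$ and all pairs $(a_3,y)$. By $(*)$ it contains $(a_1,a_2)$, a contradiction.

In general, let $L$ be the set of pairs of elements of $E$ that lie in a common fibre of $R$. It is a reflexive and symmetric subuniverse of $E^2$, different from equality. Its transitive closure is a congruence, and so equals $E^2$. If $L \neq E^2$, repeated squaring yields a reflexive and symmetric subuniverse $L' \neq E^2$ with $L' \circ L' = E^2$. Any two elements then lie in a common fibre of $L'$, so $L'$ has a full fibre by the previous paragraph. This contradicts $(*)$. Therefore $L = E^2$, and the previous paragraph applies to $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{alternative}]
We prove two statements about the subdirect subuniverses $R$ of $E^n$ by simultaneous induction: the fibres of $R$ are all singletons or all full, and no proper subuniverse of $R$ is robust in $R$. For $n = 1$ this follows from Lemma~\ref{robust}. Let $n > 1$, and let $P$ be the projection of $R$ on the first $n-1$ coordinates. By induction, the only subuniverse robust in $P$ is $P$. The first statement then follows from Lemma~\ref{full}.

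Now let $C$ be robust in $R$. Its projection is robust in $P$, and hence equals $P$. If $R_p$ is a singleton, it follows that $C_p = R_p$. If $R_p = E$, then $C_p$ is robust in $E$ by idempotence, and $C_p = E$ by Lemma~\ref{robust}. Therefore $C = R$.
\end{proof}

\section{A symmetric random extension} \label{extension}

We work in a model $\M$ of ZFC with an uncountable cardinal $\kappa$ satisfying $\kappa^{<\kappa} = \kappa$. Such a cardinal is regular. For the first assertion of Theorem~\ref{model} we take $\kappa = \omega_1$ in a model of the continuum hypothesis, and for the last one we take $\kappa$ measurable.

Let $\Gamma$ be the free group on generators $g_{\alpha,\beta,\eta}$, where $\beta, \eta \leq \alpha < \kappa$. We call $\alpha$ the {\em index} of $g_{\alpha,\beta,\eta}$. For $\alpha < \kappa$, let $H_\alpha$ be the normal closure of the generators of index at least $\alpha$. These subgroups decrease with $\alpha$, and $|\Gamma/H_\alpha| < \kappa$. A set $I$ with an action of $\Gamma$ is {\em small} if $|I| < \kappa$ and some $H_\alpha$ acts trivially on it. Whenever $\Gamma$ acts on a set, it acts on the functions defined on that set by $(\gamma h)(x) = h(\gamma^{-1}x)$.

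Suppose that $\Gamma$ acts on a probability space $\Omega$ and preserves the measure. A {\em kernel} over $\Omega$ consists of a small set $I$, a finite nonempty set $E$, and a map $\nu$ from the clopen subsets of $E^I$ to $L^\infty(\Omega)$ which is nonnegative, finitely additive, and satisfies
$$\nu(E^I) = 1, \qquad \nu(\gamma c) = \gamma \nu(c) \quad (\gamma \in \Gamma).$$
Thus a kernel describes the law of a random element of $E^I$, depending equivariantly on a point of $\Omega$. We will build a space which contains a sample of every kernel over itself. The samples will make our choices for us. The space will also carry Poisson point processes, which will serve to measure sets.

We define by recursion on $\alpha \leq \kappa$ a probability space $(\Omega_\alpha, \PP_\alpha)$ with a measure-preserving action of $\Gamma$, with the following properties.
\begin{itemize}
\item $\Omega_\alpha$ is a product of at most $\kappa$ standard Borel spaces, with the product $\sigma$-algebra.
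\item For $\beta < \alpha$, $\Omega_\beta$ is the product of some of these factors. The projection $\Omega_\alpha \rightarrow \Omega_\beta$ preserves the measure and commutes with $\Gamma$.
\item For $\alpha < \kappa$, $H_\alpha$ acts trivially on $\Omega_\alpha$.
\end{itemize}
Functions on $\Omega_\beta$ are regarded as functions on all later spaces. The space $\Omega_0$ is a point. At a limit ordinal we take the product of all the factors introduced so far, with the induced action and the measure given by Kolmogorov's extension theorem.

Suppose that $\Omega_\alpha$ is defined, with $\alpha < \kappa$. A measurable map from $\Omega_\alpha$ to a standard Borel space depends on countably many coordinates, so there are at most $\kappa$ such maps into any given space. List the measurable maps from $\Omega_\alpha$ to the isometry group of $\R^3$ as $\sigma_{\alpha,\eta}$, $\eta < \kappa$. Since $\kappa^{<\kappa} = \kappa$, there are also at most $\kappa$ kernels over $\Omega_\alpha$ for which $H_\alpha$ acts trivially on $I$, up to renaming the elements of $I$ and $E$. List them as $(I_t, E_t, \nu_t)$, $t < \kappa$. Let $\mathcal{L}$ be the standard Borel space of locally finite subsets of $\R^3$, and let $\mathbb{Q}$ be the law of the Poisson process of intensity $1$, which is invariant under isometries. Put
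$$\Omega_{\alpha+1} = \Omega_\alpha \times \mathcal{L} \times \prod_{t < \kappa} E_t^{I_t}.$$
By Kolmogorov's theorem there is a unique probability measure on this space such that
\begin{equation} \label{step}
\PP_{\alpha+1}\Big( b \times \ell \times \prod_t c_t \Big) = \mathbb{Q}(\ell) \int_b \prod_t \nu_t(c_t) \, d\PP_\alpha
\end{equation}
whenever $b$ and $\ell$ are measurable, the $c_t$ are clopen, and $c_t = E_t^{I_t}$ for all but finitely many $t$. Since $\Gamma$ is free, an action is specified by its generators. For $g = g_{\delta,\beta,\eta}$ we put
$$
g(\omega, \Pi, y) =
\begin{cases}
(g\omega, \Pi, gy) & \mbox{if } \delta \neq \alpha, \\
(\omega, \sigma_{\beta,\eta}(\omega)\Pi, y) & \mbox{if } \delta = \alpha.
\end{cases}
$$
The first map preserves \eqref{step} because the $\nu_t$ are equivariant. The second preserves it because $\Pi$ is independent of $(\omega,y)$ and $\mathbb{Q}$ is invariant. Generators of index at least $\alpha$ act trivially on $\Omega_\alpha$ and on each $I_t$. Hence the projections on $\Omega_\alpha$ and on each $E_t^{I_t}$ commute with $\Gamma$, and $H_{\alpha+1}$ acts trivially on $\Omega_{\alpha+1}$. This completes the recursion.

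Put $\Omega = \Omega_\kappa$. Let $\B$ be its measure algebra and $\B_\alpha \subseteq \B$ that of $\Omega_\alpha$. Every random variable on $\Omega$ is a function on some $\Omega_\alpha$ with $\alpha < \kappa$, and is then fixed by $H_\alpha$. We denote by $\Pi_\alpha$ the Poisson process introduced in $\Omega_{\alpha+1}$. It is independent of $\B_\alpha$, and it is fixed by every generator whose index is not $\alpha$.

\begin{lem} \label{sample}
Let $(I,E,\nu)$ be a kernel over $\Omega$. There are $\alpha < \kappa$ and a family $y = (y_i)_{i \in I}$ of $E$-valued random variables on $\Omega$ such that $\gamma y_i = y_{\gamma i}$ for all $\gamma \in \Gamma$ and $i \in I$, and
$$\PP_\kappa( y \in c \mid \B_\alpha) = \nu(c)$$
for all clopen $c$. In particular, $\nu(c) > 0$ almost everywhere on the event $y \in c$.
\end{lem}

\begin{proof}
The map $\nu$ has fewer than $\kappa$ values, and $\kappa$ is regular. So for large $\alpha < \kappa$, all its values lie in $L^\infty(\Omega_\alpha)$ and $H_\alpha$ acts trivially on $I$. The kernel is then one of the $(I_t,E_t,\nu_t)$ used to define $\Omega_{\alpha+1}$. Let $y$ be the corresponding coordinate, and apply \eqref{step}.
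\end{proof}

Now let $G$ be a generic filter on $\B$ over $\M$, and write $d^G$ for the value of a name $d$. We use the following standard facts; see~\cite[Chapters 14 and 15]{jech}. The action of $\Gamma$ on $\B$ extends to names. The {\em symmetry lemma} says that $b$ forces $\varphi(d_1, \ldots, d_n)$ if and only if $\gamma b$ forces $\varphi(\gamma d_1, \ldots, \gamma d_n)$. A name is {\em hereditarily symmetric} if it is fixed by some $H_\alpha$ and, recursively, all names occurring in it are hereditarily symmetric. As the $H_\alpha$ are normal subgroups, the values of these names form a model $\N$ of ZF with $\M \subseteq \N \subseteq \M[G]$. This is our model.

We say that a statement is {\em forced} if its Boolean value is $1$. A name $d$ is {\em invariant} if $\gamma d = d$ is forced for every $\gamma \in \Gamma$. By the symmetry lemma, an object defined in $\M[G]$ from elements of $\M$ and objects with invariant names has an invariant name. Such an object need not belong to $\N$, since its elements may fail to do so.

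Names for real numbers, up to forced equality, correspond to real random variables on $\Omega$, up to null sets~\cite{scott}. The canonical name of a random variable $h$ is the Dedekind cut which contains a rational $q$ with Boolean value the event $q < h$. We write $h^G$ for its value. This correspondence commutes with $\Gamma$ and with Borel operations, and it applies equally to random points of other standard Borel spaces. Finite sets of values will be identified with sets of integers.

By a {\em domain} we mean a set $\D \in \M$ of hereditarily symmetric names that is closed under $\Gamma$. The set $\D^G = \{d^G : d \in \D\}$ has an invariant name. Every subset of $\N$ that belongs to $\M[G]$ is contained in some $\D^G$, since we can take all hereditarily symmetric names below a sufficiently large rank. Every orbit in a domain is small, since a normal subgroup which fixes a name fixes its whole orbit.

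\begin{lem} \label{inmodel}
Let $\D$ be a domain, and let $(h_d)_{d \in \D}$ be a family in $\M$ of real random variables with $\gamma h_d = h_{\gamma d}$. Then $\{ (d^G, h_d^G) : d \in \D \}$ belongs to $\N$ and has an invariant name.
\end{lem}

\begin{proof}
The canonical names of the $h_d$ are hereditarily symmetric. So are the canonical names of the pairs $(d,h_d)$, and $\Gamma$ permutes them. The name which contains each of them with Boolean value $1$ is therefore hereditarily symmetric and fixed by $\Gamma$.
\end{proof}

\noindent
We also apply this lemma to domains consisting of canonical names of pairs $(d,k)$ with $k \in \M$. Here $\Gamma$ acts on the first entry only.

The next lemma is an instance of a general preservation theorem~\cite{karagila}.

\begin{lem} \label{dc}
Every countable sequence of elements of $\N$ that belongs to $\M[G]$ belongs to $\N$. Hence $\N$ satisfies DC and has the same reals as $\M[G]$.
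\end{lem}

\begin{proof}
Such a sequence has a name $\dot f$ that is forced to take its values in $\D^G$, for some domain $\D$. Antichains of $\B$ are countable. So for each $n$ there are a countable maximal antichain $(b_{n,j})_j$ and names $d_{n,j} \in \D$ such that $b_{n,j}$ forces $\dot f(n) = d_{n,j}$. A single $H_\alpha$ fixes all the $b_{n,j}$ and $d_{n,j}$. The name that contains the pair $(n,d_{n,j})$ under the condition $b_{n,j}$, for all $n$ and $j$, is then a hereditarily symmetric name for the sequence. The last assertion follows, since $\M[G]$ satisfies the axiom of choice.
\end{proof}

\begin{lem} \label{order}
In $\N$, every set admits an injection into $\theta \times \R$ for some ordinal $\theta$.
\end{lem}

\begin{proof}
It suffices to treat the sets $\D^G$. List the orbits of $\D$ in $\M$ as $I_\xi$, $\xi < \theta$. Fix $\xi$. In $\M[G]$, attach independent fair coins to the elements of $I_\xi^G \times \mathbb{N}$, and give each $(d,n) \in I_\xi \times \mathbb{N}$ the coin of $(d^G,n)$. For a clopen subset $c$ of $\{0,1\}^{I_\xi \times \mathbb{N}}$, let $\nu(c)$ be the random variable that names the resulting probability of $c$. This probability is determined by the equalities between the values of the finitely many names involved in $c$. By the symmetry lemma, $\nu$ is a kernel.

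Take $\alpha$ and $(y_{d,n})$ from Lemma~\ref{sample}. For $d, d' \in I_\xi$, the Boolean value $b$ of $d = d'$ lies in $\B_\alpha$, since it is the event on which $\nu$ gives probability $1$ to the agreement of the coordinates $(d,0)$ and $(d',0)$. On $b$, the sequences $(y_{d,n})_n$ and $(y_{d',n})_n$ are almost surely equal. Outside $b$, their first $n$ terms agree with conditional probability $2^{-n}$, so they are almost surely different. Thus $\psi_\xi(d^G) = (y_{d,n}^G)_n$ defines an injection $\psi_\xi : I_\xi^G \rightarrow \{0,1\}^{\mathbb{N}}$.

Make these choices in $\M$ for all $\xi$. By Lemma~\ref{inmodel}, applied to the pairs $(d,(\xi,n))$ with $d \in I_\xi$, the sequence $(\psi_\xi)_{\xi < \theta}$ belongs to $\N$. Send $z \in \D^G$ to $(\xi, \psi_\xi(z))$, where $\xi$ is least such that $\psi_\xi(z)$ is defined, and identify $\{0,1\}^{\mathbb{N}}$ with the Cantor set.
\end{proof}

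\section{Compactness and measure} \label{verification}

Lemma~\ref{sample} concerns small sets only, while the structures in $\N$ can be arbitrarily large. We bridge this gap by taking a minimal invariant set of homomorphisms. Minimality can be tested on one orbit at a time.

\begin{lem} \label{compact}
In $\N$, every mirrored finite structure is compact.
\end{lem}

\begin{proof}
Being mirrored means the same in $\M$ and in $\N$. By Section~\ref{terminology}, it suffices to consider a mirrored core $A \in \M$. Let $B_0 \in \N$ be a structure whose finite substructures admit homomorphisms to $A$. Then $B_0$ admits a homomorphism to $A$ in $\M[G]$, where the axiom of choice holds. Choose a domain $\D$ such that $\D^G$ contains $B_0$ and all pairs $(B_0,b)$ with $b \in V(B_0)$.

In $\M[G]$, consider the structures $B \in \D^G$ which admit a homomorphism to $A$ and satisfy $\{B\} \times V(B) \subseteq \D^G$. Let $\Phi_0$ be the set of maps $\phi : \D^G \rightarrow V(A)$ such that $b \mapsto \phi(B,b)$ is a homomorphism for each such $B$. It has an invariant name, and it is forced to be a closed subuniverse of the compact space $V(A)^{\D^G}$. (Recall that subuniverses are nonempty.) It suffices to find an element of $\Phi_0$ in $\N$.

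In $\M$, consider the invariant names that are forced to be closed subuniverses of $\Phi_0$. Up to forced equality they form a set, ordered by forced inclusion. The intersection of a chain has an invariant name, and it is forced to be nonempty by compactness. By Zorn's lemma there is a minimal such name. Denote its value by $\Phi$, and put $\Phi(z) = \{\phi(z) : \phi \in \Phi\}$ for $z \in \D^G$. Each $\Phi(z)$ is a subuniverse of $V(A)$. We claim that all of them are forced to be singletons.

Fix an orbit $I \subseteq \D$ and a subuniverse $S$ of $V(A)$ with $|S| \geq 2$. Let $\pi : S \rightarrow E$ be the quotient map by a maximal proper congruence. The following constructions are carried out with names, so that they apply to every generic filter. Put
$$J = \{ z \in I^G : \Phi(z) = S \}.$$
For a finite set $F \subseteq J$, the set $\Phi_F = \{ \pi \circ \phi|_F : \phi \in \Phi\}$ is a subdirect subuniverse of $E^F$. We will find a closed subuniverse $\Phi'$ of $\Phi$, with an invariant name, such that $\Phi'(z) \neq S$ for all $z \in J$. There are two cases, according to Lemma~\ref{alternative}.

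If $E$ has an unavoidable proper subuniverse $T$, put
$$\Phi' = \{ \phi \in \Phi : \pi(\phi(z)) \in T \mbox{ for all } z \in J \}.$$
Each $\Phi_F$ meets $T^F$, so $\Phi'$ is nonempty by compactness. It is a closed subuniverse. It has an invariant name because it is defined from $\Phi$, $I^G$ and elements of $\M$.

Otherwise, for each $z \in J \setminus F$, all fibres of the restriction map from $\Phi_{F \cup \{z\}}$ onto $\Phi_F$ have the same size. The uniform distributions on the sets $\Phi_F$ are therefore consistent, and they describe in $\M[G]$ the law of a random element $w$ of $E^J$. Fix $e_0 \in E$. We obtain the law of a random element of $E^I$ by giving $d \in I$ the value $w(d^G)$ if $d^G \in J$, and $e_0$ otherwise. For a clopen set $c \subseteq E^I$, let $\nu(c)$ be the random variable that names the probability of $c$ under this law. The probability that $d_1, \ldots, d_n$ receive prescribed values is defined by a single formula from $\Phi$, $d_1^G, \ldots, d_n^G$ and elements of $\M$. The symmetry lemma gives $\gamma \nu(c) = \nu(\gamma c)$, so $\nu$ is a kernel. Take $(y_d)_{d \in I}$ from Lemma~\ref{sample}, and put
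$$\Phi' = \{ \phi \in \Phi : \pi(\phi(d^G)) = y_d^G \mbox{ for all } d \in I \mbox{ with } d^G \in J \}.$$
By the last assertion of that lemma, it is forced that every finite part of $(y_d^G)_{d \in I}$ has positive probability under the above law. So any finitely many of the conditions defining $\Phi'$ are met by an element of $\Phi$, and $\Phi'$ is nonempty by compactness. It is closed, and it is a subuniverse by idempotence. It is defined from $\Phi$ and $\{(d^G, y_d^G) : d \in I\}$, so it has an invariant name by Lemma~\ref{inmodel}.

In both cases $\pi(\Phi'(z))$ is a proper subset of $E$ for every $z \in J$. By minimality, $\Phi' = \Phi$ is forced, and hence so is $J = \emptyset$. Since $I$ and $S$ were arbitrary, the claim follows.

Thus $\Phi$ is forced to have a single element $\phi$. Let $h_d$ be the random variable that names $\phi(d^G)$. Since $\phi$ has an invariant name, $\gamma h_d = h_{\gamma d}$. By Lemma~\ref{inmodel}, $\phi \in \N$.
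\end{proof}

It remains to construct the measure. We count the points of $\Pi_\alpha$ that fall in a set, and let $\alpha$ tend to $\kappa$ along an ultrafilter of $\M$. Ground model ultrafilters were used in a similar way to define measures in random extensions by Pincus and Solovay~\cite{ps}.

\begin{lem} \label{measure}
In $\N$, Lebesgue measure extends to an isometry-invariant finitely additive measure on all subsets of $\R^3$. If $\kappa$ is measurable in $\M$, then there is such an extension which is countably additive.
\end{lem}

\begin{proof}
In $\M$, fix an ultrafilter $\mathcal{U}$ on $\kappa$ that contains all final segments, and take it countably complete if $\kappa$ is measurable. Call a name $\dot Y$ {\em bounded} if, for some integer $k$, it is forced to be a subset of $O_k$. For such a name, let $n_\alpha(\dot Y)$ be the random variable that names $|\Pi_\alpha^G \cap \dot Y^G|$. It lies between $0$ and $|\Pi_\alpha \cap O_k|$, whose law is Poisson and does not depend on $\alpha$. So these variables are bounded in $L^2(\Omega)$, and they have a weak limit
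$$\Lambda(\dot Y) = \lim_{\alpha \rightarrow \mathcal{U}} n_\alpha(\dot Y) \geq 0.$$
If $b$ forces $\dot Y = \dot Z$, then $n_\alpha(\dot Y)$ and $n_\alpha(\dot Z)$ agree on $b$ for all $\alpha$, and so do their weak limits. Hence
$$\mu(\dot Y^G) = \Lambda(\dot Y)^G$$
is a well-defined function on the bounded subsets of $\R^3$ in $\M[G]$.

\smallskip
\noindent {\em Additivity.}
Two disjoint bounded sets have bounded names that are forced to be disjoint. Their counts add up, so $\mu$ is finitely additive. Similarly, a sequence of disjoint subsets of $O_k$ has a sequence of names $\dot Y_j$ that are forced to be disjoint subsets of $O_k$. If $\dot Y$ names their union, then $\int_b n_\alpha(\dot Y) = \sum_j \int_b n_\alpha(\dot Y_j)$ for all $b \in \B$. When $\mathcal{U}$ is countably complete, all the terms of this equation are constant in $\alpha$ on a single member of $\mathcal{U}$, depending on $b$. Then $\Lambda(\dot Y) = \sum_j \Lambda(\dot Y_j)$, and $\mu$ is countably additive on each ball.

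\smallskip
\noindent {\em Open sets.}
A bounded open set of $\M[G]$ is coded by a real, so it has a bounded name $\dot Y$ given by a measurably coded family of open sets $Y_\omega$, $\omega \in \Omega_\beta$, with $\beta < \kappa$. For $\alpha \geq \beta$, the process $\Pi_\alpha$ is independent of $\B_\alpha$. So the conditional expectation of $n_\alpha(\dot Y)$ given $\B_\alpha$ is the Lebesgue measure of $Y_\omega$. Every element of $L^2(\Omega)$ is $\B_\alpha$-measurable for all large $\alpha$. Therefore $\Lambda(\dot Y)$ is the Lebesgue measure of $Y_\omega$, and $\mu$ agrees with Lebesgue measure on bounded open sets.

\smallskip
\noindent {\em Invariance on the sets of $\N$.}
Let $Y \in \N$ be a subset of $O_k$. Take a hereditarily symmetric name $d$ for it, and let $\dot Y$ name $d^G \cap O_k$. For all large $\alpha$, it is forced that $\gamma \dot Y = \dot Y$ for every $\gamma \in H_\alpha$. Every isometry in $\M[G]$ is the value of some $\sigma = \sigma_{\beta,\eta}$, which we may choose so that $\sigma(\omega)(0)$ is a bounded function of $\omega$. Then the name $\sigma \dot Y$ of the image is also bounded.

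For $\alpha \geq \beta, \eta$, consider the generator $g = g_{\alpha,\beta,\eta} \in H_\alpha$. It sends the random variable $\Pi_\alpha$ to $\Pi_\alpha \circ g^{-1} = \sigma^{-1}\Pi_\alpha$. For large $\alpha$, the symmetry lemma shows that $g\, n_\alpha(\dot Y)$ names
$$|(\sigma^G)^{-1}\Pi_\alpha^G \cap \dot Y^G| = |\Pi_\alpha^G \cap \sigma^G \dot Y^G|.$$
That is, $g\, n_\alpha(\dot Y) = n_\alpha(\sigma \dot Y)$. Any given $h \in L^2(\Omega)$ is fixed by $H_\alpha$ for large $\alpha$, and $g$ acts unitarily. Thus for all large $\alpha$,
$$\langle n_\alpha(\sigma \dot Y), h \rangle = \langle g\, n_\alpha(\dot Y), g h \rangle = \langle n_\alpha(\dot Y), h \rangle.$$
It follows that $\Lambda(\sigma \dot Y) = \Lambda(\dot Y)$, so $\mu(\sigma^G Y) = \mu(Y)$.

\smallskip
\noindent {\em Membership in $\N$.}
An element $\gamma$ of $\Gamma$ is a word in finitely many generators, so it fixes $\Pi_\alpha$ for all large $\alpha$. For these $\alpha$ we have $\gamma n_\alpha(\dot Y) = n_\alpha(\gamma \dot Y)$, and therefore $\gamma \Lambda(\dot Y) = \Lambda(\gamma \dot Y)$. Choose a domain $\D$ such that $\D^G$ contains all subsets of $\R^3$ in $\N$. For $d \in \D$ and $k \in \mathbb{N}$, let $h_{d,k}$ be the value of $\Lambda$ on a name for $d^G \cap O_k$. Then $\gamma h_{d,k} = h_{\gamma d,k}$. By Lemma~\ref{inmodel}, the function $(Y,k) \mapsto \mu(Y \cap O_k)$, restricted to the sets $Y \in \N$, belongs to $\N$.

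\smallskip
We now work in $\N$, and extend $\mu$ to all subsets of $\R^3$ by $\mu(Y) = \sup_k \mu(Y \cap O_k)$. This preserves finite or countable additivity. It also preserves invariance, since $\mu(Y)$ is the supremum of the measures of the bounded subsets of $Y$. The measure $\mu$ agrees with Lebesgue measure on open sets, and by subtraction on compact sets. Since DC holds, Lebesgue measure is regular, so the two agree on all Lebesgue measurable sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
If ZF is consistent, then so is ZFC with the continuum hypothesis, and the construction applies with $\kappa = \omega_1$. The model $\N$ satisfies DC by Lemma~\ref{dc}, and it satisfies (1), (2) and (3) by Lemmas~\ref{compact}, \ref{order} and~\ref{measure}. A measurable cardinal $\kappa$ also satisfies $\kappa^{<\kappa} = \kappa$, and the same lemmas then give the last assertion.
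\end{proof}

\begin{proof}[Proof of Corollary~\ref{levels}]
We may take $\M$ with standard integers, so that the structures mirrored in $\N$ are those that are really mirrored. The paradox fails in $\N$, because the unit ball has finite positive measure. Together with Theorem~\ref{paradox}, this proves the first assertion. The structure of $2$-satisfiability is not mirrored, so it is not compact in $\N$, and the ultrafilter axiom fails there. By Theorem~\ref{known}, every mirrored structure therefore has a cyclic polymorphism. Structures of width $1$ are mirrored, so the four cases are exclusive and exhaustive. The remaining assertions are those of Theorem~\ref{known}.
\end{proof}

\section{Concluding comments} \label{comments}

The two boundaries in Theorem~\ref{known} are familiar from algorithmic complexity. The boundary found here runs in another direction. Linear equations cannot be solved by local consistency methods, yet their compactness is compatible with an invariant volume on all sets. On the other hand, $2$-satisfiability can be solved by these methods, and its compactness doubles the ball. What matters is whether a solution can be drawn at random without breaking the symmetries of the instance.

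Width $1$ and the existence of a cyclic polymorphism can both be decided by a finite computation. The existence of a mirror pair of any given order can be decided too, but we know of no computable bound on the orders that must be examined.

\begin{prob}
Is it decidable whether a finite relational structure is mirrored?
\end{prob}

Compactness also makes sense for promise problems~\cite{tardif,bodor}. Given finite structures $A$ and $A'$ with a homomorphism from $A$ to $A'$, it asserts that a structure whose finite substructures map to $A$ maps to $A'$. Section~\ref{decompositions} never composes polymorphisms. It therefore shows that this assertion implies the Banach-Tarski paradox whenever, for some $n$, no two homomorphisms $u, v : A^{n+1} \rightarrow A'$ satisfy \eqref{mirror}. In contrast, Section~\ref{subdirect} and Lemma~\ref{compact} depend on subuniverses, which are not available for promise problems.

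\begin{prob}
For which pairs $(A,A')$ does promise compactness imply the Banach-Tarski paradox?
\end{prob}

\end{document}
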